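\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A square-root bound on almost colour-balanced perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c$ colour the edges of $K_{2nk}$ with $k$ colours, each used equally often, and for a perfect matching $M$ put $f(M)=\sum_{s=1}^k\bigl||c^{-1}(s)\cap M|-n\bigr|$. Hollom proved that $\min f(M)\leq 4^{k^2}$, and Hogan, Scott and Tsarev improved this to $\cO(k^2)$.

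We show that the correct exponent of $k$ is $1/2$. We prove that $\min f(M)=\cO(\sqrt k\log^{10}k)$ for all $n$, that $\min f(M)=\cO(\sqrt k)$ for $n\geq k^{25}$, and that the latter bound is tight for infinitely many $k$. Our method also finds a transversal of size $N-\cO(\sqrt N\log^{10}N)$ in every equi-$N$-square.
\end{abstract}

\section{Introduction}

An edge-colouring is \emph{colour-balanced} if all its colour classes have the same size. Motivated by zero-sum Ramsey theory, Caro, Hansberg, Lauri and Zarb \cite{CHLZ} asked whether a colour-balanced two-colouring of $K_{4n}$ must contain a colour-balanced perfect matching. It must, as was shown in \cite{EMR} and \cite{KS}. Pardey and Rautenbach \cite{PR} found that the statement fails for three colours. They proposed instead to minimise, for a colour-balanced $c\colon E(K_{2nk})\to[k]$, the quantity
\[
 f(M)=\sum_{s=1}^k\Bigl||c^{-1}(s)\cap M|-n\Bigr|
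\]
over perfect matchings $M$. They obtained the bound $3k\sqrt{kn\log(2k)}$ and conjectured the bound $\cO(k^2)$. The first estimate independent of $n$, namely $4^{k^2}$, is due to Hollom \cite{Hol}. The conjecture was then settled by Hogan, Scott and Tsarev.

\begin{theorem}[\cite{HST}]
Every colour-balanced $c\colon E(K_{2nk})\to[k]$ admits a perfect matching $M$ with $f(M)=\cO(k^2)$.
\end{theorem}

Our main result lowers the exponent from $2$ to $1/2$. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $k\geq2$, and let $c\colon E(K_{2nk})\to[k]$ be colour-balanced.
\begin{enumerate}
\item There is a perfect matching $M$ with $f(M)=\cO(\sqrt k\log^{10}k)$.
\item If $n\geq k^{25}$, then there is a perfect matching $M$ with $f(M)=\cO(\sqrt k)$.
\end{enumerate}
\end{theorem}

Lower bounds of order $\sqrt k$ are known when the host graph is complete bipartite \cite{CCHMP,HST}. We adapt the construction of \cite{CCHMP} to cliques, which shows that (ii) is optimal and that (i) is optimal apart from the logarithmic factor.

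\begin{theorem}\label{thm:lower}
Let $k=2t^2$ with $t$ even, and let $n$ be odd. There is a colour-balanced $c\colon E(K_{2nk})\to[k]$ for which every perfect matching $M$ has $f(M)\geq(t-2)/4$.
\end{theorem}

For small $n$, Theorem \ref{thm:main} comes from the following result, in which the colouring is arbitrary.

\begin{theorem}\label{thm:bip}
Let $N\geq2$, and let $E_1,\dots,E_k$ partition the edges of $K_{N,N}$. There is a matching of size at least $N-\cO(\sqrt k\log^{10}N)$ which has at most $\lceil|E_s|/N\rceil$ edges in each $E_s$.
\end{theorem}

When $k=N$ and all $|E_s|=N$, the colouring is called an \emph{equi-$N$-square}, and such a matching is a \emph{transversal}. Stein \cite{Stein} conjectured that there is always a transversal of size $N-1$, which Pokrovskiy and Sudakov \cite{PS} disproved. Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} showed that the size which can be guaranteed lies between $N-N^{1-\eps}$, for some $\eps>0$, and $N-\Omega(\sqrt N)$. They conjectured that it is $N-\cO(\sqrt N)$. Theorem \ref{thm:bip} proves this up to the logarithmic factor.

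We begin with a short proof of the bound $\cO(k)$, which is also a tool for proving Theorem \ref{thm:main}(ii) in Section \ref{sec:large}. Theorems \ref{thm:bip} and \ref{thm:main}(i) are proved in Section \ref{sec:bip}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\section{A linear bound}\label{sec:warm}

In this section $N\geq2$, and $h\colon E(K_{2N})\to\RR^d$ satisfies $\|h(e)\|_1\leq1$ for all $e$. We write $h(G)$ for the sum of $h$ over the edges of a multigraph $G$. The mean of $h(M)$ over all perfect matchings is $\bar h=h(K_{2N})/(2N-1)$.

\begin{theorem}\label{thm:linear}
With probability at least $\exp(-\cO(d\log^2N))$, a uniformly random perfect matching $M$ of $K_{2N}$ satisfies $\|h(M)-\bar h\|_1=\cO(d)$.
\end{theorem}

Labelling each edge of colour $s$ by the basis vector $\mathbf e_s\in\RR^k$ gives $\min f(M)=\cO(k)$. As in \cite{HST}, where the error is $\cO(d^2)$, we pass to a bipartite graph and use necklace splitting. The saving comes from splitting the whole graph at once, and doing so repeatedly, in the manner of the halving arguments of \cite{Alon,LSV}. The first step is essentially a lemma from \cite{HST}.

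\begin{lemma}\label{lem:split}
A uniformly random partition of $V(K_{2N})$ into sets $X,Y$ of size $N$ satisfies $\|h(X\times Y)/N-\bar h\|_1=\cO(\sqrt d)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Each edge crosses the partition with probability $N/(2N-1)$. The indicators of two such events have covariance $\cO(1/N)$ for adjacent edges and $\cO(1/N^2)$ for disjoint edges. Their covariance matrix thus has bounded absolute row sums, and so
\[
 \EE\|h(X\times Y)/N-\bar h\|_2^2=\cO\Bigl(N^{-2}\sum_e\|h(e)\|_2^2\Bigr)=\cO(1).
\]
The lemma follows from the Markov and Cauchy--Schwarz inequalities.
\end{proof}

We use the Hobby--Rice theorem \cite{HR}: for every integrable $g\colon[0,L]\to\RR^d$ there is a function $\sigma\colon[0,L]\to\{\pm1\}$ with at most $d$ sign changes such that $\int\sigma g=0$.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix a partition $X,Y$, and choose $J$ with $N^2\leq2^J<2N^2$. By running cyclically through a $1$-factorisation of $X\times Y$, form a $2^J$-regular multigraph $G_J$ whose multiplicities are all within $1$ of $2^J/N$. Then $\|2^{-J}h(G_J)-h(X\times Y)/N\|_1\leq1$.

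Given a $2^j$-regular $G_j$ with $j\geq1$, concatenate Euler tours of its components into a sequence $e_1,e_1',\dots,e_L,e_L'$, in which the tour passes from $e_i$ to $e_i'$ at a vertex of $X$. Apply the Hobby--Rice theorem to the step function with values $h(e_i)-h(e_i')$, and move the sign changes to integers. This gives signs $\sigma_1,\dots,\sigma_L$, with at most $d$ changes, such that
\[
 \Bigl\|\sum_i\sigma_i\bigl(h(e_i)-h(e_i')\bigr)\Bigr\|_1\leq4d.
\]
Keep $e_i$ if $\sigma_i=1$, and $e_i'$ otherwise. Exactly one edge is kept at every visit of a tour to $X$, and at all but at most $2d$ visits to $Y$. So by changing the end in $Y$ of at most $d$ edges we obtain a $2^{j-1}$-regular $G_{j-1}$ with $\|h(G_{j-1})-h(G_j)/2\|_1\leq4d$. The perfect matching $G_0$ therefore satisfies
\[
 \|h(G_0)-h(X\times Y)/N\|_1\leq1+\sum_{j\geq1}2^{1-j}\cdot4d=8d+1.
\]

Choose the tours and the repairs by fixed rules which do not refer to $h$. Then $G_0$ is determined by the $J$ sign sequences, so it lies in a family $\mathcal M$ of size $\exp(\cO(d\log^2N))$ which is independent of $h$. Now apply a uniformly random permutation $\pi$ of the vertices. By Lemma \ref{lem:split}, with probability at least $1/2$ some $M\in\mathcal M$ has $\|h(\pi M)-\bar h\|_1=\cO(d)$. Each $\pi M$ is a uniformly random perfect matching, so the probability in the theorem is at least $1/(2|\mathcal M|)$.
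\end{proof}

\section{Proof of Theorem \ref{thm:main} for large $n$}\label{sec:large}

Let $n\geq k^{25}$ and $N=nk$. By Theorem \ref{thm:linear} we may assume that $k$ is large. As in \cite{Hol}, we modify a matching by swapping pairs of edges. The idea is that plentiful swaps can move all of the error onto $\cO(\sqrt k)$ colours, where Theorem \ref{thm:linear} can deal with it.

Write $[uv]=\mathbf e_{c(uv)}$. For distinct vertices $u,v,x,y$, replacing $uv,xy$ by $ux,vy$ changes the vector of colour counts by
\[
 \delta(u,v,x,y)=[ux]+[vy]-[uv]-[xy].
\]
Call a vector \emph{popular} if it is the value of $\delta$ on at least a $k^{-9}$ proportion of the quadruples. The negative of a popular vector is popular. Since $\delta$ takes at most $k^4$ values, at most a $k^{-5}$ proportion of the quadruples have an unpopular value.

\begin{lemma}\label{lem:template}
There are vectors $h_1,\dots,h_k\in\RR^k$, supported on a common set of $\cO(\sqrt k)$ colours, such that $\|h_s\|_1\leq9$ and $\mathbf e_s-h_s$ is a sum of $\cO(k)$ popular vectors for every $s$.
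\end{lemma}

\begin{proof}
Independently choose a uniformly random oriented edge of each colour, and three uniformly random vertices $o_1,o_2,o_3$. Let $U$ consist of the $2k$ ends of the edges. Each end equals a given vertex with probability at most $1/(2n)$, so all $2k+3$ vertices are distinct with probability $1-\cO(k^2/n)$. For any two ends $u,v$, each of the quadruples $(u,v,o_1,o_2)$ and $(v,o_2,o_1,o_3)$ takes any given value with probability $\cO(k^2/N^4)$. The expected number of these quadruples with an unpopular value is thus $\cO(k^2\cdot k^2\cdot k^{-5})$.

Fix an outcome in which the vertices are distinct and all these values are popular. Put $\alpha(u)=[uo_1]$ and $\gamma=[o_2o_3]-[o_1o_2]-[o_1o_3]$. For distinct $u,v\in U$,
\begin{equation}\label{eq:additive}
 [uv]=\alpha(u)+\alpha(v)+\gamma-\delta(u,v,o_1,o_2)-\delta(v,o_2,o_1,o_3).
\end{equation}
Write $y\equiv y'$ if $y-y'$ is a sum of $\cO(k)$ popular vectors. Join $v,v'\in U$ if $c(uv)=c(uv')$ for some third vertex $u\in U$. In that case $\alpha(v)-\alpha(v')$ is a sum of four popular vectors, by \eqref{eq:additive}. Hence $\alpha(v)\equiv\alpha(v')$ whenever $v,v'$ lie in the same component.

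Let $U'$ contain one vertex from each component, so that $c$ is a proper edge-colouring on $U'$. Take a maximal $T\subseteq U'$ whose edges all have different colours. Then $\binom{|T|}2\leq k$. If $u\in U'\setminus T$, then $c(ut)=c(t't'')$ for some $t,t',t''\in T$, and so $\alpha(u)\equiv\alpha(t')+\alpha(t'')-\alpha(t)$. Every colour appears within $U$. By \eqref{eq:additive}, we may therefore take $h_s$ to be $\gamma$ plus at most six vectors $\pm\alpha(t)$ with $t\in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Order the vertices uniformly at random as $v_1,\dots,v_{2N}$, and let $M$ consist of the edges $v_{2i-1}v_{2i}$. Put $z_s=|c^{-1}(s)\cap M|-n$. Consider the event that $|z_s|\leq Nk^{-12}$ for all $s$, and that each popular vector is the value of at least $Nk^{-9}/4$ of the disjoint quadruples $(v_{4i-3},\dots,v_{4i})$. A transposition changes each of these counts by $\cO(1)$. By Azuma's inequality, the event fails with probability $\cO(k^4)\exp(-\Omega(Nk^{-24}))$.

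By Theorem \ref{thm:linear} with the labels $h_{c(e)}/9$, we have $\|\sum_sz_sh_s\|_1=\cO(\sqrt k)$ with probability at least $\exp(-\cO(\sqrt k\log^2N))$. Since $N\geq k^{26}$, some ordering has both properties. For this ordering, $\sum_sz_sh_s-z$ is a sum of $\cO(k\|z\|_1)=\cO(Nk^{-10})$ popular vectors. We may realise these by swaps on distinct quadruples, obtaining a perfect matching $M'$ with $f(M')=\|\sum_sz_sh_s\|_1=\cO(\sqrt k)$.
\end{proof}

\section{Proof of Theorem \ref{thm:bip}}\label{sec:bip}

We regard the problem as one of rounding a fractional matching in a hypergraph, whose nodes are the vertices of $K_{N,N}$ and copies of the colours. The obstacle to a nibble argument \cite{Rodl} is the presence of large monochromatic stars. The plan of first deciding which stars to use, by rounding along paths in an auxiliary bipartite graph, goes back to \cite{CCHMP}. To reach the exponent $1/2$ we repair the fractional matching exactly as we round, and control the repairs with a potential function.

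The potential is defined in Section \ref{sub:potential}, and Section \ref{sub:round} proves the rounding lemma on which the rest depends. Section \ref{sub:nibble} uses it to find matchings in the absence of stars. We collect the stars in Section \ref{sub:stars}, encode the colouring in Section \ref{sub:build}, and finish in Section \ref{sub:finish}.

We may assume that $N$ is large and that every $E_s$ is non-empty. Throughout,
\[
 p=\lceil4\log_2N\rceil\qquad\text{and}\qquad\lambda=p^{-8}.
\]

\subsection{Defining the potential}\label{sub:potential}

\begin{definition}
A \emph{system} has a set $I=V\sqcup\cB$ of at most $2^p$ \emph{nodes}, a set of \emph{light edges}, which are $3$-subsets of $V$, and a set of \emph{heavy edges}, which are pairs $Bv$ with $B\in\cB$ and $v\in V$. It has a distinguished set $I_0\subseteq I$ meeting every edge exactly once. It also has parameters $\mu_v\geq0$ for $v\in V$, $\mu_B\geq2^{-p}$ for $B\in\cB$, and $\mu_e\in(0,\infty]$ for light edges $e$. For a heavy edge we put $\mu_{Bv}=\mu_B$.

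A \emph{state} $(x,b)$ consists of \emph{weights} $x_e\geq0$ and \emph{capacities} $b_i\in[0,1]$ such that every node has non-negative \emph{slack} $b_i-\sum_{e\ni i}x_e$. Its \emph{loss} is the total slack on $I_0$, namely $\sum_{i\in I_0}b_i-\sum_ex_e$.
\end{definition}

For distinct nodes $i,j$, let $x_{ij}$ be the total weight of the edges containing both. For $v\in V$, let $r_v$ be $b_v$ minus the weight of the light edges at $v$. Put
\[
 \zeta_{ijl}=\frac{x_{ijl}}{b_ib_jb_l},\qquad\zeta_{Bv}=\frac{x_{Bv}}{b_Br_v},\qquad T_e=x_e\Bigl(\frac{\zeta_e}{\mu_e}\Bigr)^p,
\]
and define
\begin{equation}\label{eq:P}
 P=\sum_{\{i,j\}\subseteq V}\frac{x_{ij}^2}{b_ib_j}+\sum_{e\text{ light}}x_e\zeta_e^{1/2}+\sum_eT_e+\sum_{i\in I}\mu_ib_i^{1-1/p},
 \qquad F=P+\lambda\cdot\text{loss}.
\end{equation}
A term in the first three sums is taken to be zero if its weight $x_{ij}$ or $x_e$ is zero. This makes $F$ lower semicontinuous on the compact set of states.

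Every term of $P$ is non-decreasing in every weight. To \emph{shrink} a node is to multiply its capacity, and the weights of all edges at it, by a common factor in $[0,1]$. This does not increase $P$, and so it increases $F$ by at most $\lambda$.

\subsection{Rounding capacities}\label{sub:round}

The next lemma rounds almost all of a family of parameters at little cost in $F$. Its proof uses an idea familiar from algorithmic discrepancy theory \cite{Bansal,LM}: one forbids a few dangerous directions, and averages over the others.

\begin{lemma}\label{lem:round}
Let $a_1,\dots,a_D\in\RR^I$ be non-zero vectors with disjoint supports, such that $b(t)=b(0)+\sum_jt_ja_j$ lies in $[0,1]^I$ for all $t\in[0,1]^D$. Suppose that each $a_j$ has at most three non-zero entries on $V$, and that whenever two of these, at $u$ and $v$, have opposite signs,
\begin{equation}\label{eq:signs}
 \sum_{e\ni u,v}\mu_e\leq\mu_u+\mu_v.
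\end{equation}
Let $\ell$ be a non-negative affine function on $[0,1]^D$, and write $F_\ell(x,t)=F(x,b(t))+\ell(t)$. Suppose that $(x^0,b(t^0))$ is a state with $F_\ell(x^0,t^0)\leq\Phi$, where $\Phi\geq1$. Then there is a state $(x,b(t))$ with
\[
 F_\ell(x,t)\leq F_\ell(x^0,t^0)+\cO(\lambda p^4\Phi)
\]
in which all but $\cO(p^5\Phi)$ of the $t_j$ lie in $\{0,1\}$.
\end{lemma}

\begin{proof}
Let $H(y)=-y\log y-(1-y)\log(1-y)$, and let $K=C_0\lambda p^3\Phi$ for a large constant $C_0$. Choose a state $(x,b(t))$ minimising
\[
 G=F_\ell(x,t)+K\log\Bigl(1+\sum_jH(t_j)\Bigr).
\]
The last term lies in $[0,Kp]$. So $F_\ell$ obeys the required bound, and $P\leq2\Phi$. Let $J=\{j:0<t_j<1\}$. We show that if $J$ is too large, then $G$ has negative second derivative along some line of states through $(x,t)$. Edges of weight zero and nodes of capacity zero are ignored.

\medskip\noindent\emph{First-order conditions.}
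Any weight may be decreased, so $\partial P/\partial x_e\leq\lambda$. It follows that
\begin{equation}\label{eq:caps}
\begin{aligned}
 (p+1)T_e&\leq\lambda x_e\quad\text{and}\quad\zeta_e\leq\mu_e&&\text{for every edge }e,\\
 \zeta_e^{1/2}&\leq\lambda\quad\text{and}\quad x_{ij}\leq\lambda b_ib_j&&\text{for light }e\text{ and distinct }i,j\in V.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:heavyHS}
 \sum_{Bv}\frac{x_{Bv}^2}{b_Bb_v}\leq\sum_{Bv}x_{Bv}\zeta_{Bv}\leq\sum_B\mu_Bb_B\leq2\Phi.
\end{equation}

\medskip\noindent\emph{The perturbation.}
Take $z\in\RR^J$, and replace $t$ by $t+\eps z$. We say that a quantity has \emph{rate} $\rho$ if it is multiplied by $1+\eps\rho$. Let $\alpha_v$ and $\beta_B$ be the rates of $b_v$ and $b_B$, and extend $\alpha$ by zero to $\cB$. We use the Euclidean norms
\[
 |z|^2=\sum_{j\in J}\frac{z_j^2}{t_j(1-t_j)},\quad\|y\|^2=\sum_ib_iy_i^2,\quad\|y\|_r^2=\sum_vr_vy_v^2,\quad\|\beta\|_\mu^2=\sum_B\mu_Bb_B\beta_B^2,
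\]
the third on functions on $\{v:r_v>0\}$. The trace of a quadratic form with respect to a norm is the sum of its values on an orthonormal basis. As $b(\cdot)\geq0$ on the whole cube, the entries $a_{ji}$ of $a_j$ satisfy
\begin{equation}\label{eq:box}
 b_i\geq|a_{ji}|\,t_j(1-t_j),\qquad\text{and hence}\qquad\|\alpha\|^2\leq3|z|^2.
\end{equation}
Define operators by
\[
 (Sy)_i=\frac1{b_i}\sum_{j\neq i}x_{ij}y_j,\qquad(Ay)_v=\frac1{r_v}\sum_Bx_{Bv}y_B,\qquad(A^*y)_B=\frac1{b_B}\sum_vx_{Bv}y_v.
\]
Here $S$ is self-adjoint for $\|\cdot\|$, and $A^*$ is the adjoint of $A$ for the norms $\|\cdot\|$ on $\cB$ and $\|\cdot\|_r$. The rows of $A$ and $A^*$ are non-negative with sum at most $1$, so both have norm at most $1$. By \eqref{eq:P} and \eqref{eq:heavyHS}, both $\tr S^2$ and $\tr AA^*$ are $\cO(\Phi)$.

We require $\alpha$ to be orthogonal to the eigenvectors of $S$ with eigenvalue below $-1/2$, and $A\beta$ to be orthogonal to the eigenvectors of $AA^*$ with eigenvalue above $1/2$. These are $\cO(\Phi)$ linear conditions on $z$. Working in the spans of the remaining eigenvectors, put
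\[
 \theta=(1+S)^{-1}\alpha,\qquad\phi=\theta-\alpha,\qquad g=-\sum_{m\geq0}(AA^*)^mA\beta.
\]
Then $\|\theta\|\leq2\|\alpha\|$ and $\|\phi\|\leq2\|S\alpha\|$. We assign the following rates to the non-zero weights and slacks:
\[
\begin{array}{ll}
 \text{light edge }ijl\colon&\theta_i+\theta_j+\theta_l,\\
 \text{heavy edge }Bv\colon&\theta_B+\theta_v+\beta_B+g_v-(A^*g)_B,\\
 \text{slack at }v\colon&\theta_v+g_v,\\
 \text{slack at }B\colon&\theta_B+\beta_B-(A^*g)_B.
\end{array}
\]
The terms involving $\theta$ change the total of weight and slack at a node $i$ by $\eps b_i((1+S)\theta)_i=\eps b_i\alpha_i$. The other terms change the total at $B$ by $\eps b_B\beta_B$, and the total at $v$ by $\eps r_v(A\beta+g-AA^*g)_v=0$. We therefore have a state with capacities $b(t+\eps z)$ whenever $|\eps|$ is small. The rate of $r_v$ is $\gamma_v=\theta_v+(A\theta)_v$, and $\|\gamma\|_r\leq4\|\alpha\|$.

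\medskip\noindent\emph{Second-order terms.}
We now bound the coefficient of $\eps^2$ in $F_\ell$. The loss and $\ell$ are affine, so they contribute nothing. If $Y_1,\dots,Y_m$ have rates $\rho_1,\dots,\rho_m$ and $X$ has rate $\psi+\sum_i\rho_i$, then the coefficient of $\eps^2$ in $T=X^{1+a}(Y_1\cdots Y_m)^{-a}$ is
\begin{equation}\label{eq:taylor}
 T\Bigl(\frac{a(a+1)}2\psi^2-a\sum_{i<j}\rho_i\rho_j\Bigr).
\end{equation}
This covers the first three sums in \eqref{eq:P}, with $a=1$, $1/2$ and $p$.

For a light edge $e$ we have $\psi=\phi(e):=\sum_{i\in e}\phi_i$. For a pair $\{i,j\}\subseteq V$, $\psi$ is the weighted average of $\alpha_l+\phi(ijl)$ over the edges $ijl$. Also $\sum_ex_e\phi(e)^2\leq3\|\phi\|^2$. By \eqref{eq:caps}, the pairs and light edges thus contribute at most
\begin{equation}\label{eq:light}
 \cO(\lambda p)\|S\alpha\|^2+2\sum_{\{i,j\}\subseteq V}\frac{(\sum_lx_{ijl}\alpha_l)^2}{b_ib_j}-Q,\qquad Q=\sum_{\{i,j\}\subseteq V}\omega_{ij}\alpha_i\alpha_j,
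\end{equation}
where the $\omega_{ij}$ do not depend on $z$ and satisfy $0\leq\omega_{ij}\leq3\lambda x_{ij}$.

The last sum in \eqref{eq:P} is concave, and contributes at most $-\|\beta\|_\mu^2/(4p)$. We use this gain to pay for the heavy edges. For $e=Bv$ we have
\[
 \psi=\bigl(\phi_B-(A\phi)_v\bigr)+\bigl(g_v-(A^*g)_B\bigr),
\]
since $\theta=\phi$ on $\cB$. By \eqref{eq:taylor} and \eqref{eq:caps}, the heavy edges contribute at most
\begin{equation}\label{eq:heavy}
 \cO(\lambda p)\|S\alpha\|^2+p(p+1)R(g)-p\sum_{Bv}T_{Bv}\beta_B\gamma_v,
\end{equation}
where $R(g)=\sum_{Bv}T_{Bv}(g_v-(A^*g)_B)^2$.

\begin{claim}\label{claim:R}
After $\cO(p^5\Phi)$ further linear conditions on $z$, we have $p(p+1)R(g)\leq\|\beta\|_\mu^2/(8p)$.
\end{claim}

\begin{proof}
Write $g=g'+g''$, where $g'$ consists of the terms with $m<p$. Then $\|g''\|_r\leq2^{1-p}\|\beta\|\leq2^{1-p/2}\|\beta\|_\mu$, and so $R(g'')\leq4\|g''\|_r^2\leq2^{4-p}\|\beta\|_\mu^2$.

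Note that $g'$ is defined for every $\beta$. With respect to $\|\cdot\|_\mu$, the functional $\beta\mapsto(A\beta)_v$ has squared norm
\[
 \sum_B\frac{x_{Bv}^2}{r_v^2\mu_Bb_B}=\sum_B\frac{x_{Bv}}{r_v}\cdot\frac{\zeta_{Bv}}{\mu_B}\leq1.
\]
By the bound on the row sums of $A$ and $A^*$, each functional $\beta\mapsto g'_v-(A^*g')_B$ has norm at most $2p$. So the form $\beta\mapsto R(g')$ has trace at most $4p^2\sum_eT_e\leq8p^2\Phi$, and has $\cO(p^5\Phi)$ eigenvalues above $1/(64p^3)$. Make $\beta$ orthogonal to the corresponding eigenvectors, and use $R(g)\leq2R(g')+2R(g'')$.
\end{proof}

By the AM--GM inequality, the last term of \eqref{eq:heavy} is at most
\[
 \frac{\|\beta\|_\mu^2}{8p}+2p^3\sum_B\frac{(\sum_vT_{Bv}\gamma_v)^2}{\mu_Bb_B}.
\]
Our conditions define a subspace $Z\subseteq\RR^J$ of codimension $q=\cO(p^5\Phi)$. On $Z$, the coefficient of $\eps^2$ in $F_\ell$ is at most $Q^+-Q$, where
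\[
 Q^+=\cO(\lambda p)\|S\alpha\|^2+2\sum_{\{i,j\}\subseteq V}\frac{(\sum_lx_{ijl}\alpha_l)^2}{b_ib_j}+2p^3\sum_B\frac{(\sum_vT_{Bv}\gamma_v)^2}{\mu_Bb_B}.
\]

\medskip\noindent\emph{Taking traces.}
The three parts of $Q^+$ are positive semidefinite. As forms in $\alpha$, the first two have traces $\cO(\lambda p\Phi)$ and $6\sum_{e\text{ light}}x_e\zeta_e=\cO(\lambda\Phi)$. As a form in $\gamma$, with the norm $\|\cdot\|_r$, the third has trace
\[
 2p^3\sum_{Bv}\frac{T_{Bv}^2}{\mu_Bb_Br_v}\leq2\lambda p^2\sum_{Bv}T_{Bv}\frac{\zeta_{Bv}}{\mu_B}=\cO(\lambda p^2\Phi).
\]
The maps $z\mapsto\alpha$ and $z\mapsto\gamma$ have norm $\cO(1)$, so $Q^+$ has trace $\cO(\lambda p^2\Phi)$ on $(Z,|\cdot|)$.

The form $Q$ is defined on all of $\RR^J$, where its Hilbert--Schmidt norm is $\cO(\lambda\sqrt\Phi)$. Its $j$th diagonal entry is the sum of $t_j(1-t_j)\omega_{uv}a_{ju}a_{jv}/(b_ub_v)$ over the pairs $u,v\in V$ in the support of $a_j$. A summand is negative only if the two entries have opposite signs. In that case \eqref{eq:signs} and \eqref{eq:caps} give $x_{uv}\leq b_ub_v(\mu_u+\mu_v)$, so by \eqref{eq:box} the summand is at least $-3\lambda(\mu_ub_u+\mu_vb_v)$. Hence $\tr Q\geq-\cO(\lambda\Phi)$. Restricting to $Z$ changes this trace by at most $\sqrt q\cdot\cO(\lambda\sqrt\Phi)$. Altogether, the trace of $Q^+-Q$ on $Z$ is at most $\cO(\lambda p^3\Phi)$, with a constant independent of $C_0$.

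Finally, as $H''(y)=-1/(y(1-y))$, the coefficient of $\eps^2$ in the last term of $G$ is at most $-K|z|^2/(2+2|J|)$. If $|J|>2q$, then this form has trace at most $-K/4$ on $Z$. For large $C_0$, some $z\in Z$ then gives $G$ a negative second derivative, contradicting minimality. Thus $|J|\leq2q$.
\end{proof}

\subsection{Finding a matching when there are no stars}\label{sub:nibble}

We view a $3$-uniform hypergraph on at most $2^p$ nodes, with a set $I_0$ meeting each edge exactly once, as a system with $\cB=\varnothing$, all $\mu_v=0$ and all $\mu_e=\infty$. Only the first two sums in \eqref{eq:P} remain. They are unchanged when $x$ and $b$ are scaled together, and this is what allows us to remove edges cheaply.

\begin{lemma}\label{lem:nibble}
If such a hypergraph has a state $(x,\one)$ with $F\leq\Phi$, where $\Phi\geq1$, then it has a matching covering all but at most $4\Phi/\lambda$ nodes of $I_0$.
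\end{lemma}

\begin{proof}
Choose a matching $M_0$, and a state $(x,\one)$ on the nodes it leaves uncovered, to minimise
\begin{equation}\label{eq:nibble}
 F(x,\one)+\frac\Phi p\log(1+m),
\end{equation}
where $m$ is the number of uncovered nodes of $I_0$. The minimum is at most $2\Phi$. Suppose for a contradiction that $m>4\Phi/\lambda$, so that $\sum_ex_e\geq m/2$. We work on the uncovered nodes from now on.

Mark each edge independently with probability $x_e/6$. The probability $q_e$ that no other edge meeting $e$ is marked is at least $1/2$. If this happens and $e$ is marked, put $e$ into $M$ with probability $1/(2q_e)$. Then $M$ is a matching, and $\mathbb P(e\in M)=x_e/12$.

The events $e\in M$ and $e'\in M$ have covariance $\cO(x_ex_{e'})$ if $e$ and $e'$ are distinct and meet. If they are disjoint, the covariance is $\cO(x_ex_{e'})$ times the weight of the edges meeting both. So row $e$ of the covariance matrix has absolute sum $\cO(x_e)$, and the matrix is at most $\cO(1)\operatorname{diag}(x)$ in the semidefinite order.

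Let $S=(x_{ij})$, with zero diagonal, let $L=1+S$, and let $s_i$ be the slack at $i$. Writing $y(e)=\sum_{i\in e}y_i$, we have
\[
 y^{\mathsf T}Ly=\sum_ex_ey(e)^2+\sum_is_iy_i^2.
\]
Thus $w=\one_{V(M)}-\EE\one_{V(M)}$ has covariance at most $\cO(1)L$, and in particular lies in the range of $L$. Let $\theta=L^+w$, where $L^+$ is the pseudoinverse, and let $\phi=\theta-w=-SL^+w$. Since $S$ and $L$ commute,
\begin{equation}\label{eq:energy}
 \EE\Bigl(\sum_ex_e\phi(e)^2+\sum_is_i\phi_i^2\Bigr)=\EE\,w^{\mathsf T}S^2L^+w=\cO(\tr S^2)=\cO(\Phi).
\end{equation}

Let $\tau>0$ be small, and put $\eta=\tau\one_{V(M)}$ and $\rho_e=-\tau(1/12+\theta(e))$. The weights $x_e(1+\rho_e)$ and slacks $s_i(1-\tau\theta_i)$ add up to $1-\eta_i$ at every node $i$, and the expected slacks are unchanged. Some of these numbers may be negative. However, $\rho_e=-\tau\phi(e)+\cO(\tau)$ and $\theta_i=\phi_i+\cO(1)$, so by \eqref{eq:energy} their negative parts have expected sum $\cO(\tau^2\Phi)$. Replace the negative weights by zero, and then decrease weights to remove any excess at the nodes. This gives a state $(x',\one-\eta)$ with $x'_e\leq x_e(1+\rho_e)_+$, whose expected loss exceeds the old loss by at most $\cO(\tau^2\Phi)$.

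To estimate $P$, note that $(x'_{ij})^2\leq x_{ij}\sum_{e\ni i,j}x_e(1+\rho_e)_+^2$. For all real $\rho$ we have
\[
 \frac{(1+\rho)_+^{1+a}}{\prod_i(1-\eta_i)^a}\leq1+(1+a)\rho+a\sum_i\eta_i+\cO(\rho^2+\tau^2),
\]
where either $a=1$ and $i$ takes two values, or $a=1/2$ and $i$ takes three values. In both cases the linear terms have non-positive mean, as $\EE\rho_e=-\tau/12$ and $\EE\eta_i\leq\tau/12$. Using \eqref{eq:energy} again, we obtain
\[
 \EE F(x',\one-\eta)\leq F(x,\one)+\cO(\tau^2\Phi).
\]

For $t\in[0,1]^M$, put
\[
 b(t)=\one-\sum_{e\in M}t_e\one_e,\qquad\ell(t)=\frac\Phi p\cdot\frac{m-\sum_et_e}{1+m}.
\]
Then $\one-\eta=b(\tau\one)$, and $\EE\,\ell(\tau\one)\leq\ell(0)-\tau\Phi/(48p)$. Take $\tau$ to be a small constant multiple of $1/p$. Some outcome then satisfies
\[
 F_\ell(x',\tau\one)\leq F(x,\one)+\ell(0)-\Omega(\Phi/p^2).
\]
Apply Lemma \ref{lem:round} with $3\Phi$ in place of $\Phi$, and raise each remaining fractional $t_e$ to $1$ by shrinking its three nodes to zero. This increases $F_\ell$ by only $\cO(\lambda p^5\Phi)=\cO(\Phi/p^3)$. Add the edges with $t_e=1$ to $M_0$. By concavity, the second term of \eqref{eq:nibble} falls by at least $\ell(0)-\ell(t)$. So \eqref{eq:nibble} has decreased, a contradiction.
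\end{proof}

\subsection{Collecting monochromatic stars}\label{sub:stars}

We return to the colouring of $K_{N,N}$, whose sides we call $X$ and $Y$. Consider a family of edge-disjoint monochromatic stars, each with a designated centre. Call an edge \emph{free} if it lies in none of them. For a vertex $v$, let $W_v$ be the number of edges at $v$ which are not in a star centred at $v$, and let $D_v$ be the number of stars having $v$ as a leaf.

\begin{lemma}\label{lem:stars}
The family may be chosen so that the following hold.
\begin{enumerate}
\item Each vertex $v$ lies in at most $pW_v/\sqrt k$ free edges of each colour.
\item $\sum_B\max\{1/D_v:v\text{ is a leaf of }B\}=\cO(p^2\sqrt k)$, where the sum is over the stars.
\item There are $\nu_v\geq0$, vanishing when $W_v=0$, such that $\sum_v\nu_vW_v=\cO(p)$ and $1/(W_uW_v)\leq\nu_u+\nu_v$ for every free edge $uv$.
\end{enumerate}
\end{lemma}

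\begin{proof}
We use one observation twice. Suppose that every edge between $X'\subseteq X$ and $Y'\subseteq Y$ is assigned to one of its ends, with at most $a$ edges assigned to each vertex of $X'$ and at most $a'$ to each vertex of $Y'$. Then $|X'||Y'|\leq a|X'|+a'|Y'|$, and so
\begin{equation}\label{eq:rectangle}
 |Y'|\leq2a\qquad\text{or}\qquad|X'|\leq2a'.
\end{equation}

We first create the stars centred in $X$. There is one phase for each power of two $W<2N$, in decreasing order. During phase $W$, suppose that some $u\in X$ with $W/2<W_u\leq W$ violates (i) for some colour. Group the free edges $uv$ of that colour according to the power of two $D$ for which currently $D\leq D_v+1<2D$. Make the largest group a new star, said to have \emph{type} $(W,D)$. It has more than $W/(2\sqrt k)$ edges, and its final contribution to (ii) is at most $1/D$. The phase ends when no such $u$ remains.

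Fix a type $(W,D)$. At the start of phase $W$, let $X'=\{u\in X:W_u\leq W\}$ and $Y'=\{v\in Y:D_v<2D\}$. Assign the edges then lying in stars centred in $X$ to their ends in $Y$, and the other edges to their ends in $X$. By \eqref{eq:rectangle}, $|Y'|\leq2W$ or $|X'|\leq4D$. The stars of type $(W,D)$ have at most $\min(W|X'|,D|Y'|)\leq4WD$ edges in total. So there are at most $8D\sqrt k$ of them, and they contribute at most $8\sqrt k$ to (ii). There are at most $p^2$ types.

Now run the same procedure on the remaining free edges with the roles of $X$ and $Y$ exchanged. This preserves (i) on $X$, and the same count applies. We have proved (i) and (ii).

For (iii), divide the vertices with $W_v>0$ on each side into classes, according to the power of two $W$ with $W/2<W_v\leq W$. If the class of $v$ has size $m$, put $\nu_v=4/(mW_v)$. Then $\sum_v\nu_vW_v\leq8p$. Let $uv$ be free, and let $X'$ and $Y'$ be the classes of $u$ and $v$. Assign each edge between them to an end which is not the centre of a star containing it. By \eqref{eq:rectangle}, $|Y'|\leq4W_u$ or $|X'|\leq4W_v$. So one of $\nu_v$ and $\nu_u$ is at least $1/(W_uW_v)$.
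\end{proof}

Note that (iii) implies
\begin{equation}\label{eq:freesum}
 \sum_{uv\text{ free}}\frac1{W_uW_v}=\cO(p).
\end{equation}

\subsection{Building the system}\label{sub:build}

List the edges of $E_s$ with the free edges first, followed by the stars one at a time. Cut the list into $\lceil|E_s|/N\rceil$ blocks, all but the last of length $N$, and call these the \emph{tokens} of colour $s$. Split in two any star which meets two tokens. This preserves Lemma \ref{lem:stars}, and now each star lies in a single token. Let $L_s$ and $L_\sigma$ be the numbers of free edges in colour $s$ and in token $\sigma$.

Let $V$ consist of $X$, $Y$ and the tokens, and let $\cB$ be the set of stars. Let $I_0$ consist of $X$ and the stars centred in $X$. For a star $B$ with $|B|$ edges, let $b_B$ be $|B|/N$ rounded down to a multiple of $2^{-p}$. The \emph{load} of $i\in V$ is $b_i$ plus the sum of $b_B$ over the stars whose centre or token is $i$. Choose $b_i$ so that every load equals $1$. Then $W_v/N\leq b_v\leq(W_v+1)/N$ for vertices, and $b_\sigma\geq L_\sigma/N$ for tokens.

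There is a heavy edge $Bv$ for each leaf $v$ of each star $B$. For each colour $s$ with $L_s\geq N/\sqrt k$, there is a light edge $uv\sigma$ for each free edge $uv$ of colour $s$ and each token $\sigma$ of colour $s$ with $L_\sigma>0$. The weights and parameters are
\begin{gather*}
 x_{Bv}=\frac{b_B}{|B|},\qquad x_{uv\sigma}=\frac{L_\sigma}{NL_s},\\
 \mu_B=\frac{2N}{|B|}\max_{v\text{ a leaf of }B}\frac1{D_v},\qquad\mu_{uv\sigma}=\frac{2N^2}{L_sW_uW_v},\qquad\mu_v=4\sqrt kN\nu_v,\qquad\mu_\sigma=0.
\end{gather*}
Each edge of $K_{N,N}$ accounts for weight at most $1/N$. So this is a state, and $r_v\geq D_v/N$. Its loss is at most $\sqrt k+1$, since at most $N\sqrt k$ free edges were left out.

A free edge $uv$ of colour $s$ lies either in no light edges or in $\lceil L_s/N\rceil\leq2\sqrt kL_s/N$ of them. By Lemma \ref{lem:stars}(iii), condition \eqref{eq:signs} therefore holds for any two vertices of $K_{N,N}$. It holds trivially for any two tokens.

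\begin{claim}\label{claim:initial}
This state has $F=\cO(p^2\sqrt k)$.
\end{claim}

\begin{proof}
We take the sums in \eqref{eq:P} in turn. Pairs of vertices contribute $\cO(p)$, by \eqref{eq:freesum}. Let $L_{vs}$ count the free edges of colour $s$ at $v$. By Lemma \ref{lem:stars}(i), pairs consisting of a vertex and a token contribute at most
\[
 \sum_{s,v}\frac{L_{vs}^2}{L_sW_v}\leq\frac p{\sqrt k}\sum_{s,v}\frac{L_{vs}}{L_s}\leq2p\sqrt k,
\]
where we sum over $L_{vs}>0$. Next, $\zeta_e\leq\mu_e/2$ for every edge. So the second sum is at most
\[
 \sum_{uv\text{ free}}\frac1{\sqrt{L_{c(uv)}W_uW_v}}\leq\sqrt k\Bigl(\sum_{uv\text{ free}}\frac1{W_uW_v}\Bigr)^{1/2}=\cO(\sqrt{pk}),
\]
where $c(uv)$ is the colour of $uv$, and the third sum is at most $2^{-p}N\leq1$. Finally, $b_i\geq2^{-p}$ whenever $\mu_i>0$. So the fourth sum is at most $2\sum_i\mu_ib_i$, which is $\cO(p^2\sqrt k)$ by Lemma \ref{lem:stars}(ii) and (iii).
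\end{proof}

\subsection{Completing the proofs}\label{sub:finish}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Choose $\Phi\geq1$ with $\Phi=\cO(p^2\sqrt k)$ such that the state above has $F\leq\Phi/2$. We first make all capacities integers.

Form a bipartite multigraph $\Gamma$ on $V$ in which each star is an edge joining its centre to its token. Add a pendant edge at each $i\in V$, to represent $i$ itself. The edges of $\Gamma$ then correspond to the nodes of the system, and the load of $i$ is the total capacity of the edges at $i$.

We run one stage for each of $\eps=2^{-p},2^{1-p},\dots,1/2$. At its start all capacities are multiples of $\eps$. Consider the edges of $\Gamma$ whose capacities are odd multiples, and pair them up at each $i\in V$, with at most one left over. The pairs link these edges into open trails and closed trails of even length. Give each trail a vector $a_j$ whose entries along it are alternately $2\eps$ and $-2\eps$, with $t_j=1/2$ describing the current capacities. A trail contains at most two pendant edges. If these have opposite signs, then an even number of stars lies between them, so they represent two vertices or two tokens. Thus Lemma \ref{lem:round} applies.

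After applying it, $\cO(p^5\Phi)$ trails have fractional $t_j$. Cut each of these that has more than one edge into two nearly equal trails, by breaking one or two pairs. Give the two halves separate parameters, and apply the lemma again. After $p$ repetitions, the fractional trails are $\cO(p^5\Phi)$ single edges. Shrink the corresponding nodes so that their capacities become the lower of their two extreme values. All capacities are now multiples of $2\eps$, and the stage ends.

Over all stages, we apply the lemma $\cO(p^2)$ times and shrink $\cO(p^6\Phi)$ nodes. So $F$ increases by $\cO(\lambda p^6\Phi)$, and stays below $\Phi$ as the lemma requires.

In total $\cO(p^7\Phi)$ pairs are broken. While the load of $i$ is $1$, no edge is left over at $i$, so this load cannot change until a pair at $i$ is broken. If $j\geq1$ pairs at $i$ are ever broken, then the load changes by at most $1+j$, because each unpaired edge changes by $\eps$ in a stage. So the loads finally differ from $1$ by $\cO(p^7\Phi)$ in total. After shrinking $\cO(p^7\Phi)$ further nodes to zero, we have
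\[
 b\in\{0,1\}^I,\qquad\text{all loads are at most }1,\qquad\sum_{i\in I_0}b_i\geq N-\cO(p^7\Phi),\qquad F\leq\Phi.
\]

Delete the nodes of capacity zero. Each heavy edge now has $x_e\leq\min(1,\zeta_e)$, and hence $x_e^2\leq\mu_ex_e+T_e$. This gives $\sum_{e\text{ heavy}}x_e^2\leq\Phi$. Add $N$ dummy nodes, and replace each heavy edge $e$ by the $N$ triples which extend it by a dummy, each of weight $x_e/N$. The total weight is at most $N$, so we obtain a state with unit capacities on a $3$-uniform hypergraph. The new terms in its potential sum to at most
\[
 \sum_{e\text{ heavy}}x_e^2+2+N^{-1/2}\sum_{e\text{ heavy}}x_e^{3/2}\leq\Phi+2+\sqrt\Phi.
\]
By Lemma \ref{lem:nibble}, this hypergraph has a matching of size $N-\cO(p^8\Phi)=N-\cO(p^{10}\sqrt k)$.

For each light edge $uv\sigma$ in this matching, take the edge $uv$ of $K_{N,N}$. For each triple extending a heavy edge $Bv$, take the edge of $B$ at $v$. Since all loads are at most $1$, no vertex or token is used twice. We thus have a matching of the same size, with at most $\lceil|E_s|/N\rceil$ edges in each $E_s$.
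\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By part (ii) we may assume that $N=nk<k^{26}$. Lemma \ref{lem:split} gives a spanning $K_{N,N}$ whose colour classes satisfy $\sum_s\bigl||E_s|-nN\bigr|=\cO(N\sqrt k)$. Give a new colour to $\cO(N\sqrt k)$ edges, so that each old colour is left with at most $nN$. Apply Theorem \ref{thm:bip}, and discard the $\cO(\sqrt k)$ matching edges of the new colour. What remains has at most $n$ edges of each colour, and has size $N-m$ with $m=\cO(\sqrt k\log^{10}k)$. Any perfect matching $M$ containing it has $f(M)\leq2m$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

As in \cite{CCHMP}, we colour edges according to the pair of blocks they join. In a clique the numbers do not divide exactly, and the surplus edges could be used to escape the resulting parity obstruction. We colour them so that using them is itself costly.

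Let $a=2nt$. Partition the vertices into sets $V_1,\dots,V_t$ of size $a$ and a set $V_0$ of size $ta$, and fix $w\in V_0$. Every colour must receive $n(2nk-1)=a^2-n$ edges. We use four kinds of colour.
\begin{itemize}
\item For $1\leq i<j\leq t$, one \emph{pair} colour is given to $a^2-n$ edges between $V_i$ and $V_j$.
\item For $1\leq i\leq t$, each of $t$ \emph{cross} colours is given to $a^2-n$ edges between $V_i$ and $V_0$.
\item The edges inside $V_1,\dots,V_t$, together with $t(a-n)/2$ edges at $w$ inside $V_0$, are shared equally among $t/2$ \emph{inner} colours.
\item The remaining edges are shared equally among $t^2/2$ \emph{spare} colours.
\end{itemize}
This is a colour-balanced colouring with $2t^2$ colours.

Let $M$ be a perfect matching, and let $j$ be the number of vertices outside $V_0$ which it covers by spare edges. The number of vertices outside $V_0$ covered by a pair edge is two, by a cross edge is one, and by an inner edge not containing $w$ is two. Since
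\[
 n\Bigl(2\binom t2+t^2+2\cdot\frac t2\Bigr)=ta,
\]
counting the vertices outside $V_0$ gives $j\leq2f(M)+2$.

Suppose that no spare edge of $M$ meets $V_i$, where $i\geq1$. The edges of $M$ leaving $V_i$ are then exactly those in the $2t-1$ pair and cross colours associated with $i$. Their number is even, as $a$ is even, whereas $(2t-1)n$ is odd. So one of these colours does not appear exactly $n$ times. Each colour is associated with at most two indices, and therefore $t\leq j+2f(M)\leq4f(M)+2$. \qed

\section{Conclusion and future work}

Theorems \ref{thm:main} and \ref{thm:lower} show that $1/2$ is the best exponent in a bound depending only on $k$. We have not been able to remove the logarithmic factor when $n<k^{25}$, and we have not tried to optimise the exponents $10$ and $25$. The proof of Theorem \ref{thm:bip} pays at each of logarithmically many scales, so a further idea seems necessary for the following.

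\begin{question}
Is $\min f(M)=\cO(\sqrt k)$ for every $n$? Does Theorem \ref{thm:bip} hold without the factor $\log^{10}N$?
\end{question}

A positive answer to the second part would prove the conjecture of \cite{CCHMP} in full. In the other direction, our construction relies on $2k$ being a square, and we do not know whether some such condition is needed.

\begin{question}
Can $\min f(M)$ have order $\sqrt k$ when $k$ is prime and $n$ is large in terms of $k$?
\end{question}

\end{document}
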